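\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\cx{{\mathbb C}}
\newcommand\cJ{{\mathcal J}}
\newcommand\sbs{\subseteq}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Perfect State Transfer in the Johnson Scheme\\ from the Perfect Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Vinet and Zhan that
lists all real weightings of the Johnson scheme $\cJ(n,k)$ with perfect state
transfer at a given time. Their list is parametrized by integers $c_j$ that are
odd exactly when $j$ is a power of $2$. We obtain it by comparing an arbitrary
weighting with the perfect matching of $\cJ(2k,k)$, which trivially has perfect
state transfer. The whole characterization, including the lower bound on the
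range of the couplings, then becomes the congruence
\[c_j\equiv\frac12\binom{2j}{j}\pmod 2,\qquad j=1,2,\ldots,k.\]
\end{abstract}

\section{Introduction}\label{sec_intro}
A spin network has perfect state transfer if an excitation placed on one qubit
is later found, with certainty, on another. Hypercubes and their quotient chains
are the standard examples (see Christandl, Datta, Ekert and Landahl
\cite{CDEL}). Kay \cite{Kay}, and later Christandl, Vinet and Zhedanov
\cite{CVZ}, found chains that have this property although they also couple
qubits that are not neighbors.

Association schemes are a natural setting for couplings that depend on distance.
Godsil \cite{Godsil} and Coutinho, Godsil, Guo and Vanhove \cite{CGGV} showed
that perfect state transfer in a scheme forces one of its classes to be a
perfect matching. Ahmadi, Shirdareh Haghighi and Mokhtar \cite{AHM} showed that,
in a Johnson scheme, no other single class has perfect state transfer. Vinet and
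Zhan \cite[Theorem 3.7]{VZ} then determined all real combinations
$w_0A_0+\cdots+w_mA_m$ of the classes of $\cJ(n,k)$ that have it. More recently,
Song \cite{Song} studied optimal transfer times through integer interpolation
with prescribed parities, referring to \cite{VZ} for the least possible $m$ in
the Johnson scheme.

The proof in \cite{VZ}, which is the only one we know of, starts from the dual
Hahn formula for the eigenvalues and requires consecutive eigenvalues, suitably
scaled, to differ by odd integers. This leads to the system
\[\sum_{j=1}^m c_j\binom{x+j}{2j-1}\equiv1\pmod2,\qquad x=0,1,\ldots,k-1.\]
Most of the work goes into solving it. Kummer's theorem excludes small $m$; a
reflection symmetry of the coefficients and a rank computation give solvability
for the remaining $m$; and Lucas' theorem verifies a proposed solution supported
on the powers of $2$. Two questions suggest themselves.
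\begin{enumerate}[(i)]
\item Can the answer be read off without solving this system?
\item Do the bound on $m$ and the parities of the $c_j$ have a common cause?
\end{enumerate}

The answer to both is yes, because one solution is known in advance: the perfect
matching $A_k$ has perfect state transfer at time $\pi/2$. Its parameters are
$\pm\frac12\binom{2j}{j}$ by the binomial theorem, and the other solutions arise
from it by even changes of the parameters. Thus the system above never appears,
and small $m$ needs no separate treatment. We use neither orthogonal polynomials
nor the theorems of Kummer and Lucas; the only arithmetic left is the parity of
$\frac12\binom{2j}{j}$.

Our contribution is this use of the matching. That the matching is a solution is
well known (see \cite{AHM}, and \cite[Section 2]{Song} for a general version).
The parameters $c_j$ and the triangularity argument in Lemma \ref{lem_scalar}
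come from \cite[Theorem 3.2]{VZ}, and the other lemmas are standard. We prove
all of them, so that the argument depends on no cited result.

Section \ref{sec_bg} fixes the notation and reduces the problem to $n=2k$.
Section \ref{sec_wt} proves the theorem, and Section \ref{sec_uw} specializes it
to unweighted graphs.

\section{Background}\label{sec_bg}
Let $X$ be a real-weighted graph with adjacency matrix $A(X)$. The quantum walk
on $X$ is given by the unitary matrices
\[U(t)=\exp(-itA(X)).\]
\textsl{Perfect state transfer} at time $\tau>0$ means that $|U(\tau)_{uv}|=1$
for some distinct vertices $u$ and $v$.

Let $1\le k\le n$, and take the $k$-subsets of $\{1,\ldots,n\}$ as vertices. For
$r=0,\ldots,k$, let $A_r$ be the $01$-matrix with $(A_r)_{uv}=1$ exactly when
$|u\cap v|=k-r$. These matrices form the \textsl{Johnson scheme} $\cJ(n,k)$.
Their span $\cx[\cJ(n,k)]$ consists of the matrices invariant under all
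permutations of $\{1,\ldots,n\}$, so it is closed under products and
exponentials. It is commutative, as all its members are symmetric. A
\textsl{weighted graph of $\cJ(n,k)$} is one with
\[A(X)=w_0A_0+\cdots+w_mA_m,\]
where $0\le m\le k$ and the weights $w_r$ are real.

The first step is the usual one; see \cite{Godsil,CGGV,AHM} and
\cite[Lemma 2.1]{VZ}.

\begin{lemma}\label{lem_match}
A weighted graph of $\cJ(n,k)$ has perfect state transfer at time $\tau$ if and
only if $n=2k$ and $U(\tau)$ is a scalar multiple of $A_k$.
\end{lemma}
\begin{proof}
Suppose $\gamma=U(\tau)_{uv}$ has modulus $1$, where $|u\cap v|=k-r$ and
$r\ge1$. As $U(\tau)\in\cx[\cJ(n,k)]$, each of its rows contains $\gamma$ in the
$\binom kr\binom{n-k}{r}$ positions where $A_r$ has a $1$. The rows are unit
vectors, so $\binom kr\binom{n-k}{r}=1$ and all other entries vanish. Hence
$r=k=n-k$ and $U(\tau)=\gamma A_k$. Conversely, if $n=2k$, then $A_k$ is the
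permutation matrix that exchanges each vertex with its complement, and the
nonzero entries of a unitary multiple of $A_k$ have modulus $1$.
\end{proof}

\section{Weighted graphs of $\cJ(2k,k)$}\label{sec_wt}
Let $n=2k$. For $j=0,\ldots,k$, let $B_j$ be the matrix whose $(u,v)$-entry is
the number of $(k-j)$-subsets of $u\cap v$, and let $M_j$ be its rescaling:
\begin{equation}\label{eqn_B}
B_j=\sum_{r=0}^j\binom{k-r}{j-r}A_r,\qquad M_j=\binom{2j}{j}^{-1}B_j.
\end{equation}
These relations are triangular, so $M_0,\ldots,M_m$ is a basis for the span of
$A_0,\ldots,A_m$, for every $m\le k$. The matching has the expansion
\begin{equation}\label{eqn_match}
A_k=\sum_{j=0}^k(-1)^{k-j}B_j=\sum_{j=0}^k(-1)^{k-j}\binom{2j}{j}M_j,
\end{equation}
because $\sum_{T\sbs u\cap v}(-1)^{|T|}$ is $1$ if $u\cap v$ is empty and $0$
otherwise.

The eigenvalues of $B_j$ are classical (see Delsarte \cite{Delsarte} and Wilson
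\cite{Wilson}), as are the eigenvectors used below (see, for example, Filmus
\cite{Filmus}).

\begin{lemma}\label{lem_eig}
There are nonzero vectors $z_0,\ldots,z_k$ such that
\[M_jz_x=\binom{x+j}{2j}z_x,\qquad 0\le j,x\le k.\]
\end{lemma}
\begin{proof}
Write $[P]$ for $1$ if $P$ holds and $0$ otherwise. Put $s=k-x$ and, for
$S\sbs\{1,\ldots,2k\}$, define
\[z(S)=\prod_{a=1}^s\bigl([2a-1\in S]-[2a\in S]\bigr).\]
Let $z_x$ be the restriction of $z$ to $k$-subsets; it takes the value $1$ at
$\{1,3,\ldots,2k-1\}$. For $|S|\ge s$ we have
\begin{equation}\label{eqn_delete}
\sum_{T\sbs S,\ |S\setminus T|=j}z(T)=\binom{|S|-s}{j}z(S).
\end{equation}
Indeed, $z$ is a linear combination of functions $S\mapsto[R\sbs S]$ with
$|R|=s$, and for such a function the identity counts the ways to delete $j$
elements from $S$ while keeping $R$.

Complementing a set multiplies $z$ by $(-1)^s$. So (\ref{eqn_delete}), applied
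to the complement of a $(k-j)$-set $T$, shows that the sum of $z(v)$ over the
$k$-sets $v\supseteq T$ is $\binom{x+j}{j}z(T)$. Letting $T$ run over the
$(k-j)$-subsets of a vertex $u$, and using (\ref{eqn_delete}) again, we get
\[(B_jz_x)_u=\sum_{T}\sum_{v\supseteq T}z(v)
=\binom{x+j}{j}\binom{x}{j}z(u)=\binom{2j}{j}\binom{x+j}{2j}z(u).\qedhere\]
\end{proof}

This tells us which walks return to the identity, up to a phase, at time $\pi$.

\begin{lemma}\label{lem_scalar}
Let $H=\sum_{j=0}^kd_jM_j$, with $d_j\in\cx$. Then $\exp(-i\pi H)$ is a scalar
matrix if and only if $d_1,\ldots,d_k$ are even integers.
\end{lemma}
\begin{proof}
By Lemma \ref{lem_eig}, $Hz_x=f(x)z_x$, where $f(0)=d_0$ and
\begin{equation}\label{eqn_tri}
f(x)-f(0)=d_x+\sum_{j=1}^{x-1}\binom{x+j}{2j}d_j,\qquad x=1,\ldots,k.
\end{equation}
These equations determine the $d_j$ from $f$, so every matrix in
$\cx[\cJ(2k,k)]$ is determined by its action on $z_0,\ldots,z_k$. In particular,
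$\exp(-i\pi H)$ is scalar if and only if $e^{-i\pi f(x)}$ does not depend on
$x$, that is, if and only if every $f(x)-f(0)$ is an even integer. By
(\ref{eqn_tri}) and induction on $x$, this holds if and only if
$d_1,\ldots,d_k$ are even integers.
\end{proof}

Put $h_j=\frac12\binom{2j}{j}$. The powers of $2$ enter through the following
familiar fact.

\begin{lemma}\label{lem_parity}
For $j\ge1$, the number $h_j$ is an integer, and it is odd if and only if $j$ is
a power of $2$.
\end{lemma}
\begin{proof}
We have $h_j=\binom{2j-1}{j}$. Comparing the coefficients of $y^j$ in
\[(1+y)^{2j-1}\equiv(1+y)(1+y^2)^{j-1}\pmod2\]
gives $h_j\equiv\binom{j-1}{\lfloor j/2\rfloor}$. Thus $h_{2a}\equiv h_a$ and
$h_{2a+1}\equiv2h_a\equiv0$ for $a\ge1$, while $h_1=1$.
\end{proof}

We now subtract the matching and obtain the theorem of Vinet and Zhan.

\begin{theorem}\label{thm_main}
Suppose $X$ is a weighted graph of $\cJ(n,k)$ with $A(X)=w_0A_0+\cdots+w_mA_m$.
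Perfect state transfer occurs on $X$ at time $\tau$ precisely when $n=2k$,
$m\ge2^{\lfloor\log_2k\rfloor}$, and some integers $c_1,\ldots,c_m$ satisfy both
of the following conditions.
\begin{enumerate}[(i)]
\item For $1\le j\le m$, the integer $c_j$ is odd if $j$ is a power of $2$, and
even otherwise.
\item For $1\le r\le m$,
\[w_r=\frac{\pi}{\tau}\sum_{j=r}^m\frac{c_j}{\binom{2j}{j}}\binom{k-r}{j-r}.\]
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem_match} we may assume $n=2k$. Define real numbers
$c_0,\ldots,c_k$ by
\[\frac{\tau}{\pi}A(X)=\sum_{j=0}^kc_jM_j.\]
By (\ref{eqn_B}), we have $c_j=0$ for $j>m$, and $(c_1,\ldots,c_m)$ is the
unique solution of the triangular system (ii). By (\ref{eqn_match}),
\[H:=\frac{\tau}{\pi}A(X)-\frac12A_k
=\sum_{j=0}^k\bigl(c_j-(-1)^{k-j}h_j\bigr)M_j.\]
Since $A_k$ commutes with $A(X)$ and $A_k^2=I$,
\[\exp(-i\pi H)=U(\tau)\exp(i\pi A_k/2)=i\,U(\tau)A_k.\]
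By Lemma \ref{lem_match}, $X$ has perfect state transfer at time $\tau$ if and
only if this matrix is scalar. By Lemma \ref{lem_scalar}, that happens if and
only if $c_1,\ldots,c_k$ are integers with
\begin{equation}\label{eqn_main}
c_j\equiv h_j\pmod2,\qquad j=1,\ldots,k.
\end{equation}
Now apply Lemma \ref{lem_parity}. For $j\le m$, condition (\ref{eqn_main}) is
(i). For $m<j\le k$, where $c_j=0$, it says that none of these $j$ is a power of
$2$, that is, $m\ge2^{\lfloor\log_2k\rfloor}$.
\end{proof}

As an illustration, take $k=3$, so that
\[\tfrac12A_3=-\tfrac12M_0+M_1-3M_2+10M_3.\]
An even change of coefficients can remove $M_3$, but not $M_2$. One such change
gives $M_1+M_2=2I+\frac16(5A_1+A_2)$, up to a multiple of $I$. Hence $5A_1+A_2$
has perfect state transfer at time $\pi/6$.

\section{Graphs of $\cJ(2k,k)$}\label{sec_uw}
Congruence (\ref{eqn_main}) also gives the unweighted graphs with perfect state
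transfer at time $\pi/2$, first found in \cite[Theorem 4.2]{VZ}. Let
$A(X)=\sum_{r=1}^kw_rA_r$ with $w_r\in\{0,1\}$. The matrix with entries
$\binom{k-r}{j-r}$ is triangular with unit diagonal, so there is a unique set
$T\sbs\{1,\ldots,k\}$ with
\[w_r\equiv\sum_{j\in T,\ j\ge r}\binom{k-r}{j-r}\pmod2,\qquad r=1,\ldots,k.\]

\begin{theorem}
Perfect state transfer occurs on $X$ at time $\pi/2$ if and only if $T$ contains
every power of $2$ that is at most $k$.
\end{theorem}
\begin{proof}
By (\ref{eqn_B}), $A(X)=\sum_{j=0}^kb_jB_j$ for some integers $b_j$, and $T$ is
the set of $j\ge1$ with $b_j$ odd. For $\tau=\pi/2$ we have $c_j=h_jb_j$, so
(\ref{eqn_main}) says that $b_j$ is odd whenever $h_j$ is odd. Lemma
\ref{lem_parity} completes the proof.
\end{proof}

\section{Future work}
The matching can be subtracted in any symmetric association scheme that has one
as a class. What is special to $\cJ(2k,k)$ is the basis $M_0,\ldots,M_k$: it is
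triangular with respect to distance, and its table of eigenvalues is an integer
triangular matrix with unit diagonal. It would be interesting to know which
other antipodal distance regular graphs have such a basis. For those with
antipodal classes of size two, expanding the matching in that basis would again
give all weightings with perfect state transfer.

\end{document}
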